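\documentclass[pre,aps,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Click-Energy Exponents for a Crumpled Sheet with Rough Stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clicks from a strained sheet of crumpled mylar have an energy distribution $p(E)\sim E^{-\alpha}$, with $\alpha$ measured between 1.0 and 1.2. The standard solvable model of crackling noise gives $4/3$. We calculate $\alpha$ for a sheet whose tangent stiffness, rather than its force, performs a random walk as it deforms. For Gaussian disorder we prove that $\alpha=11/10$ near every nondegenerate instability of an elastic network, for any finite number of degrees of freedom and arbitrary analytic couplings, frustrated or not. For a single mode with heavy-tailed disorder we find $\alpha$ in closed form for every strictly stable law with jumps of both signs. It always satisfies $1\le\alpha<11/10$. For symmetric disorder it is exactly 1 up to a transition at tail index $\sqrt2$.
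\end{abstract}

\pacs{68.60.Bs, 05.40.-a, 46.65.+g}
\maketitle

A crumpled wrapper cannot be opened quietly. However slowly it is pulled, it gives way in separate clicks, some loud and some barely audible. Kramer and Lobkovsky recorded these clicks from mylar and found that their energies follow a power law $p(E)\sim E^{-\alpha}$ \cite{KL}. Their best data gave $\alpha=1.0$--$1.1$, and other sizes and materials gave values up to 1.2. They conjectured that the law is universal and asked for a theory of it. To our knowledge no exponent in this range has since been derived for the energy released by a sheet. In this paper we propose a mechanism and solve it. Within the model we determine the exponent exactly, prove that it does not depend on the elastic couplings, and find how far it can be moved by changing the statistics of the disorder.

The existing work falls into three groups. Further recordings have confirmed the broad distribution of clicks \cite{HS,later}, although Houle and Sethna found a steeper law for paper, with $\alpha=1.3$--$1.6$. Simulated networks of bistable springs reproduce the memory and the avalanches of crumpled sheets \cite{Shohat}. The exact results come from pinning models, in which a coordinate is dragged through a random force \cite{ABBM,LW}. For a Brownian force Garc\'{\i}a-Garc\'{\i}a obtained $\alpha=4/3$, and larger values for extended interfaces \cite{GG}. An exponent of one does appear in the infinite-range spin glass, but it describes magnetization jumps rather than released energy \cite{SK}.

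We depart from the pinning models in one respect. When a facet begins to bow, or a crease comes into contact, the force is continuous and only its slope changes. We suppose that many such silent events give random kicks to the {\it stiffness}. The force is then the integral of a random walk. The first-passage properties of this integral are classical \cite{McK}, and its records have been analyzed by Bertoin \cite{Ber} and by Godr\`eche and Luck \cite{GL}. Our calculation for one Gaussian coordinate is a short consequence of Bertoin's work. For heavy tails we use a hitting law of Profeta and Simon \cite{PS}, together with the idea, taken from the theory of inelastic collapse \cite{collapse}, of treating successive impacts as a multiplicative walk. The new results are the network law, Eq.~(\ref{main}), and the cascade exponent, Eq.~(\ref{alpha}).

We describe the sheet by coordinates $x=(x_1,\dots,x_N)$, of which the first $n\ge1$ are ridge angles. Its energy under a load $f$ is
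\begin{equation}
\Phi=\Phi_0(x)+\sum_{j=1}^nU_j(x_j)-a\cdot x-f\,g\cdot x .
\end{equation}
Here $g\neq0$ is a fixed vector, $a$ is a quenched prestress, and $\Phi_0$ is any real-analytic function. For example, $\Phi_0$ may be a discretized nonlinear plate energy together with the spring of the loading device. The couplings may have either sign. The ridge energies satisfy $U_j(0)=U_j'(0)=0$ and have stiffnesses
\begin{equation}
k_j=U_j''(x_j)=\beta_j+\sigma_jW_j(x_j),
\end{equation}
where $\sigma_j>0$ and the $W_j$ are independent two-sided standard Brownian motions. The pair $(a,\beta)$ is independent of the $W_j$ and has an arbitrary probability density.

Let $u=g\cdot x$ be the displacement and let $H$ be the Hessian of $\Phi$. We regard $H$ as a function of $x$ and $k=(k_1,\dots,k_n)$, treated as separate variables. Suppose that (i) $H$ is positive definite on the hyperplane $g\cdot\delta x=0$. By the implicit function theorem, the nearby equilibria then form a unique $C^1$ curve $x(u)$ with load $f=F(u)$. The tangent $v=dx/du$ and the overall stiffness $K=dF/du$ solve
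\begin{equation}
Hv=Kg,\qquad g\cdot v=1. \label{tangent}
\end{equation}
Both are analytic in $(x,k)$. Differentiating Eq.~(\ref{tangent}) and taking the scalar product with $v$ gives $\partial K/\partial k_j=v_j^2$. The state is stable when $K>0$. We also require that (ii) $v_j\neq0$ for all $j\le n$ wherever $K=0$. At a marginally stable state, (i) and (ii) say only that the soft mode is unique, couples to the load, and moves each ridge.

We raise the load slowly and adopt the usual overdamped rule. The sheet follows the curve while it can, and otherwise jumps at fixed load to the next equilibrium on the curve. Let $\bar F(u)$ be the running maximum of $F$. A {\it click} is then a maximal interval on which $F<\bar F$. At fixed $f$ we have $d\Phi/du=F-f$ along the curve, so the click releases the energy
\begin{equation}
E=\int_{\rm click}(\bar F-F)\,du .
\end{equation}

Our first result is the following. {\it With probability one, on every compact arc of equilibria that starts from a stable state and obeys (i) and (ii), the number ${\cal N}(E)$ of clicks with energy greater than $E$ satisfies}
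\begin{equation}
\lim_{E\to0}E^{1/10}{\cal N}(E)=c . \label{main}
\end{equation}
{\it The limit $c$ is finite, and it is positive if $K$ vanishes anywhere in the interior of the arc.} Thus $p(E)\sim E^{-11/10}$. The couplings, the number of ridges and the disorder strengths affect only the amplitude. The law holds for a single sample, with no averaging and no parameter to tune.

We first establish Eq.~(\ref{main}) when $K(u)$ is itself a standard Brownian motion, with any initial value. The pair $(\bar F-F,K)$ is a strong Markov process. Let $Z$ be the set of $u$ at which this pair equals $(0,0)$. Apart from a possible click at the outset, every click begins at a point of $Z$. Every click ends with $K>0$. This follows by restarting at a rational $u$ inside the click, since the diffusion $(F,K)$ does not hit a prescribed point \cite{McK}. After the click $F$ rises until the next zero of $K$, which again belongs to $Z$. Each excursion from $Z$ therefore contains at most one click. By It\^o's theory \cite{Levy} there is a continuous local time $\ell(u)$, increasing exactly on $Z$, in which the excursions form a Poisson process with some intensity $\nu$.

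The intensity is fixed by scaling, as in Ref.~\cite{Ber}. When $F$ is sampled at the inverse local time of $K$ at zero, it becomes a symmetric stable process of index $1/3$, and $F$ is monotone between zeros of $K$ (Lemma 1 of Ref.~\cite{Ber}). The loads $F(Z)$ are thus the record values of that stable process. These form the closed range of a stable subordinator of index $1/6$ \cite{Levy}. Excursions that raise the load by more than $\delta$ consequently have intensity proportional to $\delta^{-1/6}$. Now rescale $u$ by a factor $\Lambda$. Loads are multiplied by $\Lambda^{3/2}$ and energies by $\Lambda^{5/2}$. The intensity $\nu$ can change only by an overall factor, and the load law shows that this factor is $\Lambda^{1/4}$. Hence
\begin{equation}
\nu(\mbox{energy}>E)=A\,E^{-1/10}.
\end{equation}
The constant $A$ is positive because clicks occur, and finite because a bounded interval releases finite energy. The law of large numbers for Poisson variables now gives, for the clicks beginning in a window $[u_1,u_2]$,
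\begin{equation}
E^{1/10}{\cal N}(E)\to A\,[\ell(u_2)-\ell(u_1)] \label{single}
\end{equation}
almost surely. By monotonicity and the continuity of $\ell$, this holds for all windows at once.

For a network this argument does not apply directly. The stiffness $K$ is a nonlinear function of all the $k_j$ and is not Markovian. The ridges are traversed at random speeds and in either direction. There are also many branches of equilibria, whose positions depend on the disorder. We remove these difficulties in four steps.

(1) {\it The stiffnesses diffuse along the curve.} Work near a point $(x,k)$ where $K=0$ and conditions (i) and (ii) hold, so that each $v_j$ with $j\le n$ keeps its sign. Set $D_j=\sigma_j^2|v_j|$. Fix a starting point $x^0$ and the stiffnesses there, and choose $a$ to make $x^0$ an equilibrium. We claim that, until it leaves the neighborhood, the curve has the law of the solution of
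\begin{equation}
dx=v\,du,\qquad dk_j=D_j^{1/2}\,dB_j , \label{sde}
\end{equation}
where the $B_j(u)$ are independent Brownian motions. To see this, solve Eq.~(\ref{sde}), whose coefficients are smooth. The resulting $k_j$ are orthogonal continuous martingales with quadratic variations $\sigma_j^2|x_j(u)-x_j^0|$. By Knight's theorem \cite{RY}, their increments are independent standard Brownian motions evaluated at these variations. Use these Brownian motions as the disorder on the side of $x_j^0$ toward which $x_j$ moves. Equation~(\ref{tangent}) then shows that $x(u)$ remains in equilibrium for this disorder, with $dF=K\,du$. The equilibrium curve is unique, so the claim follows.

(2) {\it A change of variable makes the load an integrated Brownian motion.} Write $\partial_j=\partial/\partial k_j$. We need an analytic function $\phi(x,k)$ such that
\begin{equation}
K=\lambda\phi,\qquad \lambda=\sum_jD_j(\partial_j\phi)^2>0 \label{eik}
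\end{equation}
on both sides of the surface $K=0$. This is a multidimensional form of Langer's turning-point variable \cite{Langer}. To construct it, hold $x$ fixed and consider the auxiliary Hamiltonian $\frac12(\sum_jD_jp_j^2-K)$, with positions $k_j$, momenta $p_j$ and time $\tau$. Release a trajectory from rest at a point $z$ of the surface. By time reversal $k(\tau,z)$ is even in $\tau$, and
\begin{equation}
k_j=z_j+\tfrac14\tau^2D_j\partial_jK+O(\tau^4).
\end{equation}
The vector $D_j\partial_jK$ is transverse to the surface, because
\[
Q=\sum_jD_j(\partial_jK)^2=\sum_j\sigma_j^2|v_j|^5>0 .
\]
Therefore $r=\tau^2$ and $z$ are analytic local coordinates for $k$, and they extend to $r<0$. The Hamiltonian vanishes on these trajectories, so the action is
\begin{equation}
\psi=\int_0^\tau K\,d\tau'=\tau^3w(r,z),\qquad w(0,z)=Q/12 ,
\end{equation}
with $w$ analytic. For $\tau>0$ the action obeys the Hamilton--Jacobi equation $\sum_jD_j(\partial_j\psi)^2=K$. Define
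\[
\phi=r\,(3w/2)^{2/3}.
\]
This function is analytic, and its $k$ gradient is nonzero on the surface. For $r>0$ it satisfies $\psi=\frac23\phi^{3/2}$, which gives Eq.~(\ref{eik}). The equation extends to $r\le0$ by analyticity. The whole construction is also analytic in the parameter $x$.

Call a small neighborhood a {\it chart} if Eq.~(\ref{eik}) and step (1) apply on its compact closure. In a chart, It\^o's formula shows that $\phi$ has bounded drift and quadratic variation $\lambda\,du$. Introduce the new displacement $dt=\lambda\,du$. As a function of $t$, $\phi$ is a standard Brownian motion with bounded drift, and
\begin{equation}
dF=K\,du=\phi\,dt
\end{equation}
exactly. By Girsanov's theorem \cite{RY} the drift does not affect almost sure statements, so Eq.~(\ref{single}) holds in the variable $t$.

The change of variable maps clicks to clicks, and their true energies are $\int(\bar F-F)\lambda^{-1}dt$. The weight $\lambda^{-1}$ is continuous and positive, and only finitely many clicks exceed any given length. Dividing a window into short pieces, we obtain
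\begin{equation}
E^{1/10}{\cal N}(E)\to A\int\lambda^{-1/10}\,d\ell \label{local}
\end{equation}
for all windows that precede the exit from the chart.

(3) {\it No branch is exceptional.} So far $x^0$ has been fixed in advance. Since $(a,\beta)$ has a density, it is enough to work with Lebesgue measure for $a$ and $\beta$. The values $k_j(x_j^0)$ then have Lebesgue measure too, and the increments of $k_j$ about $x_j^0$ are Brownian and independent of these values.

Fix a chart and a number $u_0$. Consider pairs $(x^0,f^0)$ with $g\cdot x^0=u_0$, which form an $N$-dimensional space. Call a pair bad if the curve through it starts in the chart and violates Eq.~(\ref{local}). By steps (1) and (2) and Fubini's theorem, the bad pairs have measure zero for almost every $(\beta,W)$. The prestress for which a given pair is an equilibrium is
\begin{equation}
a=\nabla\Big(\Phi_0+\sum_jU_j\Big)(x^0)-f^0g .
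\end{equation}
This is a $C^1$ map between $N$-dimensional spaces, so it takes null sets to null sets. For almost every $a$ there is thus no bad equilibrium at all. Countably many charts cover the points where $K=0$ and (i) and (ii) hold. The conclusion therefore holds simultaneously for all these charts and all rational $u_0$.

(4) {\it The local laws fit together.} On a compact arc the zeros of $K$ can be covered by finitely many intervals, each with a rational left endpoint and each contained in a chart. No click begins elsewhere. In Eq.~(\ref{local}) the running maximum is restarted at the left endpoint. It coincides with the true running maximum once $F$ has reached its earlier record, and no true click begins in the interval before then. The true count is therefore a finite sum of window counts, up to a bounded error from clicks that straddle endpoints. This proves that $c$ exists and is finite. Finally, $F$ increases up to the first zero of $K$ on the arc. That zero belongs to $Z$, and $\ell$ increases immediately after it. Hence $c>0$ if the zero is interior, and the proof of Eq.~(\ref{main}) is complete.

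Discrete kicks lead to the same law. Let the stiffness of a single mode be a random walk with independent, identically distributed steps of zero mean and finite nonzero variance. By the theorems of Donsker and Skorokhod, we may take the rescaled walks $K_m$ to converge uniformly on bounded intervals to a Brownian motion $K$. Then $F_m$ and $\bar F_m$ also converge uniformly. Any closed subinterval of a limiting click lies within one click of $F_m$ for large $m$. A limiting click starts with $K=0$ and ends with $K>0$, so $\bar F$ is not constant on any larger interval. The same is eventually true of $\bar F_m$ on any fixed larger interval. The endpoints and the energy of the click thus converge. Conversely, a click of $F_m$ in a bounded window with energy above a fixed threshold has a depth bounded away from zero, and so is one of these. The scaling limit is independent of the distribution of the kicks.

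The remaining freedom is to give the kicks infinite variance. This is a natural possibility, since a source at a random distance $R$ in a plane, acting with strength $R^{-2}$, produces kicks with tail index one \cite{LC}. We treat a single mode whose stiffness $K(u)$ is a strictly stable L\'evy process of index $0<\mu<2$ with jumps of both signs. Let $\rho$ be the probability that $K(1)>K(0)$, and define
\begin{equation}
b=\mu(1-\rho),\qquad \gamma=\frac{\mu\rho}{1+\mu},\qquad \kappa=\frac{\mu b-1}{1+b}.
\end{equation}
Jumps of both signs mean that $0<b<1$ and $0<\mu\rho<1$.

The stiffness now crosses zero by a jump. Click number $i$ begins with $K=-y_i<0$ and ends with $K=y_i'>0$. The sheet is then stable until $K$ next becomes negative. We follow the cascade $i=0,1,2,\dots$ set off by one microscopic instability, and choose units in which $y_0=1$. We define $p(E)\,dE$ as the mean number of clicks of the cascade with energy in $dE$.

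Our second result is that, {\it for $\kappa\neq0$ and $E\to\infty$, $p(E)\simeq CE^{-\alpha}$ with $0<C<\infty$ and}
\begin{equation}
\alpha=1+\frac{\max(\mu b-1,\,0)}{(1+b)(2\mu+1)} . \label{alpha}
\end{equation}
The sign $\simeq$ means that the integrals of the two sides over $(E,\Lambda E]$ are asymptotically equal for every $\Lambda>1$. The borderline case $\kappa=0$ is treated separately below.

The derivation uses two known laws. Theorems A and B of Ref.~\cite{PS} concern the integral of $K$ started with $K=-y$, and hence describe a single click. Its length $T$ is finite, and for $y=1$ it satisfies ${\rm Prob}(T>u)\le{\rm const}\times u^{-\theta}$, where $\theta=\rho/(1+b)$. Its final stiffness obeys
\begin{equation}
\langle(y'/y)^s\rangle=\frac{\sin\pi\gamma(1+s)}{\sin\pi(1-\gamma)(1+s)}
\end{equation}
for $|1+s|<1/(1-\gamma)$. The second law is that of the overshoot of a stable process \cite{Levy}. The ratio $\zeta=y_{i+1}/y_i'$ has density $\pi^{-1}\sin(\pi b)\,\zeta^{-b}(1+\zeta)^{-1}$, so that
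\begin{equation}
\langle\zeta^s\rangle=\frac{\sin\pi b}{\sin\pi(b-s)},\qquad b-1<s<b .
\end{equation}
By scaling and the strong Markov property, all these ratios are independent. Thus $\ln y_i$ is a random walk whose steps have a density. The generating function $M(s)=\langle(y_{i+1}/y_i)^s\rangle$ is the product of the last two expressions. It is finite for $b-1<s<\min(b,\mu\theta)$.

The roots of $M(s)=1$ can be found explicitly. Apply the identity
\begin{align*}
&\sin(X-\omega)\sin(Y-\omega)-\sin X\sin Y\\
&\qquad=-\sin\omega\,\sin(X+Y-\omega)
\end{align*}
with $X=\pi\gamma(1+s)$, $Y=\pi b$ and $\omega=\pi s$. Since $\gamma+b-1=(1-\gamma)\kappa$, the result is
\begin{equation}
1-M(s)=\frac{\sin\pi s\;\sin\pi(1-\gamma)(\kappa-s)}{\sin\pi(1-\gamma)(1+s)\;\sin\pi(b-s)} .
\end{equation}
The roots are $0$ and $\kappa$. The second lies in the allowed interval, because $\kappa>b-1$, $\kappa<b$ and $\kappa<\mu\theta$ reduce respectively to $\mu>b$, $b\mu\rho<1+b$ and $b<1$. Let $s_*=\max(\kappa,0)$. As $M$ is strictly convex, $M'(s_*)>0$ when $\kappa\neq0$.

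Next we pass from stiffness to energy. Displacements scale as $y^\mu$ and loads as $y^{\mu+1}$. Hence $E_i=y_i^d\,{\cal E}_i$ with $d=2\mu+1$, where ${\cal E}_i$ is independent of $y_i$ and has the law of the energy ${\cal E}$ of a click with $y=1$. We need $\langle{\cal E}^{s_*/d}\rangle$ to be finite. Let $K^*$ be the supremum of $|K|$ during that click. Then ${\cal E}\le T^2K^*$, so
\[
{\cal E}^{1/d}\le\max(T^{1/\mu},K^*).
\]
Take $0<q<\mu\theta$, which implies $q<\min(1,\mu)$. The tail bound on $T$ gives $\langle T^{q/\mu}\rangle<\infty$. To bound $K^*$, cut the $u$ axis at the points $2^l-1$. The increments of $K$ in each piece are independent of the event that the click has lasted until the start of that piece. Subadditivity of the $q$th power gives
\begin{equation}
\langle(K^*)^q\rangle\le1+{\rm const}\sum_{l\ge0}2^{-l\theta}\,2^{lq/\mu}<\infty .
\end{equation}
Since $s_*<\mu\theta$, the required moment is finite.

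Now let $G(d\eta)$ be the mean number of visits of $\ln y_i$ to $d\eta$. Weighting each step by $(y_{i+1}/y_i)^{s_*}$ defines a new random walk with positive mean step $M'(s_*)$. Its mean number of visits is $\tilde G(d\eta)=e^{s_*\eta}G(d\eta)$. The renewal theorem \cite{Feller} states that $\tilde G$ is uniformly bounded on intervals of fixed length, and that its translates tend to $d\eta/M'(s_*)$ as $\eta\to\infty$. The mean number of clicks in $(E,\Lambda E]$ is
\[
\Big\langle\int_{I}e^{-s_*\eta}\,\tilde G(d\eta)\Big\rangle ,
\]
where $I$ is the interval of length $d^{-1}\ln\Lambda$ that starts at $d^{-1}\ln(E/{\cal E})$. The inner integral is at most a constant times $({\cal E}/E)^{s_*/d}$. Dominated convergence therefore gives
\begin{equation}
p(E)\simeq\frac{\langle{\cal E}^{s_*/d}\rangle}{(2\mu+1)M'(s_*)}\,E^{-1-s_*/d}, \label{amp}
\end{equation}
which proves Eq.~(\ref{alpha}).

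At $\kappa=0$ the walk $\ln y_i$ has zero mean. It is Harris recurrent, with Lebesgue measure invariant, and the total counts are infinite. The ratio ergodic theorem \cite{Revuz}, applied to the walk together with its marks ${\cal E}_i$, shows that the counts in two energy bins grow in the ratio of their logarithmic widths. In this sense $\alpha=1$ at the borderline as well.

Equation~(\ref{alpha}) leaves very little room for the exponent. It equals 1 for $\mu\le1$. For $\mu>1$ it is nondecreasing in $b$, and $b<1$. Hence
\begin{equation}
1\le\alpha<1+\frac{\mu-1}{2(2\mu+1)}<\frac{11}{10}
\end{equation}
for $1<\mu<2$. The Gaussian value $11/10$ is recovered at $\mu=2$, $b=1$. For symmetric kicks,
\begin{equation}
\alpha=\begin{cases}1,&\mu\le\sqrt2,\\[3pt]
1+\dfrac{\mu^2-2}{(\mu+2)(2\mu+1)},&\mu>\sqrt2 .\end{cases}
\end{equation}
The two phases have a simple meaning. For $\mu>\sqrt2$ the cascade drifts toward small scales, and a large click is a rare fluctuation. For $\mu<\sqrt2$ it drifts upward at a constant logarithmic speed, and leaves the same mean number of clicks in every decade of energy. In this phase the amplitude is also explicit, since $s_*=0$ and $M'(0)=\pi(\cot\pi\gamma+\cot\pi b)$. Symmetric Cauchy kicks give $p(E)\simeq1/(3\pi E)$ per cascade.

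The interval $1\le\alpha\le11/10$ is the one reported for the best mylar data \cite{KL}, and no parameter has been fitted to obtain it. The observed range of energies is also plausible. A mode that receives $m$ kicks of finite variance spans a range of order $m^{5/2}$. As a rough estimate we may take $m$ to be the number of facets, about 170 for the 3 mil sheet of Ref.~\cite{KL}. This gives between five and six decades. The mechanism can also be tested without a microphone. In the Gaussian case, the argument leading to Eq.~(\ref{main}) gives a density $S^{-5/4}$ for the displacement jumps $S$, and a density $\delta^{-7/6}$ for the silent intervals $\delta$ of load. The Brownian force model predicts $S^{-3/2}$ \cite{ABBM,LW}.

The main weakness of this account is that the roughness of the stiffness is a hypothesis. We have not derived it from the plastic history of a sheet. We have also neglected inertia, and the comparison with experiment assumes that sound carries a fixed fraction of the released energy. Equation~(\ref{main}) does not describe large jumps that leave the arc. Equation~(\ref{alpha}) is proved for one mode, at energies well above that of the triggering instability. Exponents that truly exceed $11/10$, such as those measured for paper \cite{HS}, require another mechanism. They may indicate that the force itself is rough, as in the pinning models.

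In conclusion, a randomly varying tangent stiffness is enough to produce a click distribution close to $1/E$. The exponent is exactly $11/10$ near the nondegenerate instabilities of any finite network with Brownian ridge stiffnesses. For a single mode, heavy tails can lower it to 1 but cannot raise it. Three questions remain. (1) Does the measured stiffness of a crumpled sheet wander like a random walk, and with what tail index? (2) Does Eq.~(\ref{alpha}) extend to networks, where the change of variable in Eq.~(\ref{eik}) is no longer available? (3) Can the same picture, supplemented by the vibrations that follow each click, explain the stretched exponential correlations of Ref.~\cite{KL}?

\end{document}
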